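\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Robust Nonlinear Precoding and the Capacity Cost of Channel Estimation Errors in Amplify-and-Forward MIMO Relaying Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust transceivers for multi-hop amplify-and-forward (AF) multiple-input multiple-output (MIMO) relaying usually treat channel estimation errors as noise, and their rates saturate at high signal-to-noise ratio (SNR). This paper shows that the saturation can be removed at the source alone. The relays and the equalizer are fixed by the estimates, the destination decodes by minimum distance, and the errors are constant over a codeword and unknown to all nodes. For $N$ streams and a relative end-to-end error of at most $\eps$, a layered nonlinear precoder loses at most the fraction $2\eps/(1+\eps)$ of the multiplexing gain $N$. Conversely, every precoder loses at least the fraction $\eps/(1+\eps+\sqrt{1-\eps^2})$. The two fractions differ by a factor of less than four. Consequently, the capacity loss stays bounded if and only if $\eps=O(1/\log\mathrm{SNR})$, whereas Gaussian codebooks need $\eps=O(1/\sqrt{\mathrm{SNR}})$. For each individual equalized channel with positive definite Hermitian part, the multiplexing loss of the mismatch capacity is also determined within a factor of four.
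\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{mplify-and-forward} (AF) multiple-input multiple-output (MIMO) relaying extends the range of a link with one matrix multiplication per relay. These matrices are computed from channel estimates, and much work has gone into making them robust to estimation errors \cite{tutorial,XingTSP,MMO}. For multi-hop systems, Xing, Xia, Gao and Wu \cite{Xing} combined Tomlinson-Harashima precoding (THP) with linear relays and a linear equalizer. They derived the optimal structure for mean-square-error (MSE) criteria when the errors are correlated at one side.

In such Bayesian designs, the error acts as an extra noise whose power is proportional to the transmit power. Errors of a fixed size therefore produce an MSE floor. Information theory reaches the same conclusion for Gaussian codebooks and a nearest neighbor decoder that uses the estimate \cite{LS,WSS,Asyhari}. To keep the rate loss bounded, the error amplitude has to decay like $1/\sqrt P$, where $P$ is the signal-to-noise ratio (SNR).

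When the fading is slow, as in \cite{Xing}, the error is a single unknown linear map applied to the whole codeword. A nonlinear precoder might exploit this. The underlying question of robust design is then how much rate the best precoder can deliver to a receiver that relies on its estimate.

This is a mismatch capacity problem, and such problems are open in general \cite{MKLS,CN,survey}. Achievable rates for Gaussian channels appear in \cite{MKLS,ISI}. Multi-user and superposition codes are known to improve on ordinary random codes \cite{LapMAC,SB15,SMG}. Single-letter upper bounds have been found for discrete channels \cite{AKG,SB22}. To the best of our knowledge, it was not known whether most of the multiplexing gain survives a small fixed error, or whether any of it must be lost.

In this paper, both questions are answered. For $N$ streams and a relative error of at most $\eps$, the multiplexing gain lies between
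\[
N\,\frac{1-\eps}{1+\eps}\quad\text{and}\quad N\Big(1-\frac{\eps}{1+\eps+\sqrt{1-\eps^2}}\Big).
\]
The loss is thus linear in $\eps$, and the accuracy needed for a bounded rate loss is of order $1/\log P$. This order is necessary and sufficient. The upper bound holds for all codes, even if the source knows the error. The exact constant in the loss is not determined here.

The lower bound uses superposition coding, as in \cite{SB15,SMG}, with many mutually orthogonal layers. Similar trees of orthogonal increments occur in the theory of spherical spin glasses \cite{Subag}. The upper bound starts from the observation that a minimum distance decoder is the gradient of a convex function, while the channel error contains a rotation. Sets on which a gradient agrees with a rotational field were studied in fixed dimension by Balogh \cite{Balogh}. We need an entropy bound that is uniform in the dimension. We obtain it along the heat flow, in the spirit of \cite{OV}.

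The following notation is used. Boldface letters denote vectors and matrices, and $(\cdot)^\HH$ is the conjugate transpose. We write $\ip{\m X}{\m Y}=\mathrm{Re}\,\Tr(\m X\m Y^\HH)$, and $\|\cdot\|$ is the corresponding Frobenius norm. Gradients refer to this real inner product. Differential entropy is denoted by $h(\cdot)$, and logarithms are natural.

\section{Signal Model and Problem Formulation}

\subsection{Signal Model}

We use the $K$-hop system of \cite{Xing}. The source forms a vector $\m x_0\in\mathbb C^N$, and the output of hop $k$ is
\[
\m x_k=\m H_k\m P_k\m x_{k-1}+\m n_k,\qquad \m H_k=\bar{\m H}_k+\Delta\m H_k .
\]
Here $\bar{\m H}_k$ is the estimate, $\Delta\m H_k$ is the error, and the $\m n_k$ are independent white complex Gaussian noises. The destination multiplies $\m x_K$ by an equalizer $\m G$ of full row rank $N$. The matrices $\m P_k$ and $\m G$ are computed from the estimates and are kept fixed as the SNR grows.

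The channels are constant during a codeword $\m X\in\mathbb C^{N\times n}$. The equalizer output is therefore
\begin{equation}\label{model}
\m Y=\m A\m X+\m V,\qquad \m A=\m G\m H_K\m P_K\cdots\m H_1\m P_1 ,
\end{equation}
where the columns of $\m V$ are independent $\mathcal{CN}(\m 0,\m R)$ vectors. Both $\m A$ and $\m R$ depend on the errors. When $\m G$ inverts the estimated end-to-end channel, $\m A-\m I$ is the relative error.

\subsection{Problem Formulation}

A precoder is an arbitrary map from equiprobable messages to codewords with $\|\m X\|^2\le nNP$. The power of each relay then grows at most in proportion to $P$. The destination outputs the codeword nearest to $\m Y$, that is, a maximizer of
\begin{equation}\label{metric}
\ip{\m Y}{\m X}-\tfrac12\|\m X\|^2 .
\end{equation}

\head{Definition 1:} For a set $\UU$ of pairs $(\m A,\m R)$, the capacity $C(P,\UU)$ is the supremum of the rates of code sequences whose average error probability under (\ref{metric}) tends to zero uniformly over $\UU$. The lower and upper limits of $C(P,\UU)/\log P$ as $P\to\infty$ are denoted by $\chi^-(\UU)$ and $\chi^+(\UU)$.

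\smallskip
If $\UU$ has one element, $C(P,\UU)$ is the usual mismatch capacity. For robust design we take, with $0<\eps<1$,
\[
\UU_\eps=\{(\m A,\m R):\ \|\m A-\m I\|^2\le N\eps^2,\ \Tr\,\m R\le N\}.
\]
A different noise level only rescales $P$.

\head{Definition 2:} Write $\m A=\m S+i\m S'$ with $\m S,\m S'$ Hermitian, and suppose that $\m S$ is positive definite. The phases $\theta_1,\dots,\theta_N\in(-\pi/2,\pi/2)$ of $\m A$ \cite{phases} are defined by letting $\tan\theta_j$ be the eigenvalues of $\m S^{-1/2}\m S'\m S^{-1/2}$. We put
\[
\tau_j=\tan\frac{|\theta_j|}{2},\qquad \mu(\m A)=\frac1N\sum_{j=1}^N\frac{\tau_j}{1+\tau_j}.
\]

\head{Remark 1:} Weighted nearest neighbor decoders are included. Let $\bar{\m H}$ be the estimated end-to-end channel and $\m Q$ a positive definite weight. Choose the codeword coordinates so that $\bar{\m H}^\HH\m Q\bar{\m H}=\m I$, and take $\m G=\bar{\m H}^\HH\m Q$. The weighted metric then reduces to (\ref{metric}).

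\head{Remark 2:} We keep the linear relays and the equalizer of \cite{Xing}. THP is replaced by an arbitrary block precoder, and the modulo detector is replaced by (\ref{metric}). As usual in mismatched decoding, each message has one codeword and the receiver does not re-estimate the channel. Errors that change from symbol to symbol are not considered.

\section{Design of the Layered Precoder}

\subsection{Structure of the Codebook}\label{tree}

Fix powers $p_1,\dots,p_L>0$, rates $r_1,\dots,r_L>0$, and a number $0<\eta<\min_l r_l$. The codebook is a tree of depth $L$ in which every node at depth $l-1$ has $\lceil e^{nN(r_l-\eta)}\rceil$ children. Each child carries a label $\m U_l\in\mathbb C^{N\times n}$, drawn uniformly subject to
\begin{equation}\label{orth}
\m U_l\m U_l^\HH=np_l\m I,\qquad \m U_l\m U_k^\HH=\m 0\quad(k<l),
\end{equation}
where the $\m U_k$ are the labels of its ancestors. Given their ancestors, different children are drawn independently. A message is a path, and its codeword is $\m X=\sum_l\m U_l$.

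The error multiplies each label from the left, so it preserves row spaces. If two codewords share their first layers, their difference is orthogonal to the rows of those layers. The error carried by the shared layers then cancels from the comparison in (\ref{metric}). Nearby codewords are thus exposed only to the error carried by weak layers.

\subsection{A Sufficient Condition for Robustness}

Define $q_j=\sum_{l\ge j}p_l$, $w_1=1$, $w_{l+1}=e^{-r_l}w_l$, and
\[
b_l=\sqrt{\frac{p_l}{w_l-w_{l+1}}},\qquad
\gamma_j=\sum_{l=j}^L\sqrt{\frac{p_l(w_l-w_{l+1})}{w_j}} .
\]

\head{Lemma 1:} Suppose that $b_1\ge\dots\ge b_L$ and that
\begin{equation}\label{cond}
\gamma_j^2\le(1-\eps^2)q_j-1,\qquad j=1,\dots,L .
\end{equation}
For every rate below $N\sum_l r_l$ there are $\delta>0$ and a code sequence with $\m X\m X^\HH=nq_1\m I$ such that the following holds. With probability tending to one, uniformly over $\UU_\eps$, the transmitted codeword $\m X$ satisfies
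\begin{equation}\label{margin}
\ip{\m Y}{\m X-\tilde{\m X}}\ge\delta n
\end{equation}
for all other codewords $\tilde{\m X}$.

\noindent\textbf{\textsl{Proof:}} See Appendix~\ref{appA}. $\blacksquare$

\smallskip
All codewords have the same energy, so (\ref{margin}) implies correct decoding. With one layer, (\ref{cond}) permits the rate $-N\log(\eps^2+1/P)$, which shows the familiar saturation.

\subsection{Computation of the Powers and Rates}

Let $L\ge2$ and $P>1/(\eps(1-\eps))$. Define $g>1$ and $u\in(1,g)$ by
\begin{equation}\label{gu}
g^{2(L-1)}=\eps\big[(1-\eps^2)P-1\big],\qquad u=\frac{g+\eps}{1+\eps g}.
\end{equation}
We choose
\begin{equation}\label{design}
\begin{aligned}
p_L&=\frac1{\eps(1-\eps)}, & r_L&=\log\frac1\eps,\\
p_l&=\frac{g^{2(L-l-1)}(g^2-1)}{\eps(1-\eps^2)},\quad & r_l&=2\log u\quad(l<L).
\end{aligned}
\end{equation}

\head{Theorem 1:} For $0<\eps<1$ and $P>1/(\eps(1-\eps))$,
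\begin{equation}\label{lower}
\frac{C(P,\UU_\eps)}{N}\ge\log\frac1\eps+\frac{1-\eps}{1+\eps}\log\Big(\eps\big[(1-\eps^2)P-1\big]\Big).
\end{equation}

\noindent\textbf{\textsl{Proof:}} We verify the conditions of Lemma 1. First, $\gamma_L^2=p_L(1-\eps)=1/\eps$. For $l<L$ we have
\begin{gather*}
\gamma_l=\sqrt{p_l(1-u^{-2})}+\gamma_{l+1}/u,\\
1-u^{-2}=\frac{(g^2-1)(1-\eps^2)}{(g+\eps)^2}.
\end{gather*}
Assume inductively that $\gamma_{l+1}=g^{L-l-1}/\sqrt\eps$. Then $p_l=\gamma_{l+1}^2(g^2-1)/(1-\eps^2)$, and
\[
\gamma_l=\gamma_{l+1}\frac{(g^2-1)+(1+\eps g)}{g+\eps}=g\gamma_{l+1}.
\]
Hence $\gamma_l^2-\gamma_{l+1}^2=(1-\eps^2)p_l$. Since $\gamma_L^2=(1-\eps^2)p_L-1$, condition (\ref{cond}) holds with equality for all $j$. By (\ref{gu}), this also gives $q_1=P$. Next,
\[
b_l=\frac{\gamma_{l+1}(g+\eps)}{(1-\eps^2)\sqrt{w_l}}\ \ (l<L),\qquad
b_L=\frac{\gamma_L}{(1-\eps)\sqrt{w_L}} .
\]
Thus $b_{l+1}/b_l=u/g<1$ for $l\le L-2$, and $b_L/b_{L-1}=(1+\eps)/(1+\eps g)<1$. Lemma 1 gives the rate per stream
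\begin{equation}\label{finiteL}
\log\frac1\eps+\frac{\log u}{\log g}\,\log\Big(\eps\big[(1-\eps^2)P-1\big]\Big).
\end{equation}
As $L\to\infty$ we have $g\to1$ and $\log u/\log g\to(1-\eps)/(1+\eps)$. $\blacksquare$

\section{Upper Bound for Arbitrary Precoders}

\subsection{Prerequisites of Convex Analysis and Entropy}

We use the following standard property of the Moreau envelope \cite{Moreau}. Let $\varphi$ be a finite convex function on a Euclidean space, and put
\begin{equation}\label{envelope}
\psi(\m z)=\min_{\m y}\big\{2\varphi(\m y)+\|\m z-\m y\|^2\big\}-\tfrac12\|\m z\|^2 .
\end{equation}
Then $\psi$ is differentiable, $\nabla\psi$ is $1$-Lipschitz, and
\begin{equation}\label{reflect}
\nabla\psi(\m x+\m y)=\m x-\m y
\end{equation}
whenever $\m x$ is a subgradient of $\varphi$ at $\m y$.

The next lemma is the key to the upper bound. It says that a random vector on which a rotational field is small must have an entropy deficit at every scale.

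\head{Lemma 2:} Let $F(\m z)=\nabla\phi(\m z)+\bs\Omega\m z$ be a $1$-Lipschitz map of $\mathbb R^d$. Suppose that $\bs\Omega$ is skew-symmetric and that its singular values sum to $\beta>0$. Let $\m z$ be a finite mixture of nondegenerate Gaussian vectors, and let $\m w\sim\mathcal N(\m 0,\m I)$ be independent of $\m z$. Then, for all $t\ge0$,
\[
h(\m z+\sqrt t\,\m w)-h(\m z)\ge\frac\beta2\log\Big(1+\frac{\beta t}{\EE\|F(\m z)\|^2}\Big).
\]

\noindent\textbf{\textsl{Proof:}} See Appendix~\ref{appB}. $\blacksquare$

\subsection{Problem Reformulation}

Let $\m S\succeq s_0\m I$ with $s_0>0$, and let $\bs\Theta=\mathrm{diag}(\theta_j)$. Write $\m S^{-1/2}\m S'\m S^{-1/2}=\m U(\tan\bs\Theta)\m U^\HH$ with $\m U$ unitary. With $\m T=(\cos\bs\Theta)^{-1/2}\m U^\HH\m S^{1/2}$ and $\m D=e^{i\bs\Theta}$, we have
\[
\m A=\m T^\HH\m D\m T,\qquad \m T^\HH\m T\succeq s_0\m I .
\]
In the variables $\m X'=\m T\m X$, $\m Y'=\m T^{-\HH}\m Y$ and $\m V'=\m T^{-\HH}\m V$, the channel is diagonal and the correlation is unchanged:
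\begin{equation}\label{diag}
\m Y'=\m D\m X'+\m V',\qquad \ip{\m Y}{\m X}=\ip{\m Y'}{\m X'}.
\end{equation}
Define the diagonal matrices
\[
\bs\Gamma=\tan\frac{\bs\Theta}2,\quad \m M=(\m I+|\bs\Gamma|)^{-1},\quad
\m C=\m M^{-1/2}(\m I+\m D^{-1}).
\]
Since $\tau_j<1$, the entries of $\m C$ satisfy
\begin{equation}\label{Cbound}
|[\m C]_{j,j}|^2=4(1+\tau_j)/(1+\tau_j^2)\ge4 .
\end{equation}

\head{Property 1:} For every code there is a $1$-Lipschitz map $F$ of $\mathbb C^{N\times n}\cong\mathbb R^{2Nn}$, of the form in Lemma 2 with $\beta=2nN\mu(\m A)$, such that for all $\m Y'$
\[
\|F(\m C\m Y')\|\le(1+\sqrt2)\,\|\m Y'-\m D\hat{\m X}'\| .
\]
Here $\hat{\m X}'$ is the decoded codeword in the coordinates (\ref{diag}).

\noindent\textbf{\textsl{Proof:}} See Appendix~\ref{appC}. $\blacksquare$

\subsection{The Capacity Bound}

\head{Theorem 2:} Let $\m S\succeq s_0\m I$ with $s_0>0$, and let $\m R$ be positive definite. Put $\mu=\mu(\m A)$ and $\rho=Ns_0^2P/\Tr\,\m R$. Then
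\begin{align}
C(P,\{(\m A,\m R)\})\le{}&\log\frac{P^N|\det\m A|^2}{\det\m R}+N\log\Big(1+\mu+\frac1\rho\Big)\nonumber\\
&-N\mu\log\Big(1+\frac23\mu^2\rho\Big).\label{upper}
\end{align}

\noindent\textbf{\textsl{Proof:}} Consider a code sequence with vanishing error probability. The codewords have norm $O(\sqrt n)$, so $\EE\|\m X'-\hat{\m X}'\|^2=o(n)$. Also, $\m Y'-\m D\hat{\m X}'=\m V'+\m D(\m X'-\hat{\m X}')$ and $\EE\|\m V'\|^2\le n\Tr\,\m R/s_0$. Put $\m Z=\m C\m Y'$. As $(1+\sqrt2)^2<6$, Property 1 gives, for large $n$,
\[
\EE\|F(\m Z)\|^2\le6n\,\Tr\,\m R/s_0 .
\]
Let $\m W$ have independent $\mathcal{CN}(0,1)$ entries, and let $s=\mu s_0P$. Each real coordinate of $2\sqrt s\,\m W$ has variance $t=2s$. Lemma 2 yields
\begin{equation}\label{gain}
h(\m Z+2\sqrt s\,\m W)-h(\m Z)\ge nN\mu\log\Big(1+\frac23\mu^2\rho\Big),
\end{equation}
which is also trivially true when $\mu=0$.

The invertible map $\m T^{-1}\m D^{-1}\m C^{-1}$ preserves this difference of entropies. It sends $\m Z$ to $\m A^{-1}\m Y=\m X+\m A^{-1}\m V$. By (\ref{Cbound}), it sends $2\sqrt s\,\m W$ to a noise $\m W'$ with
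\[
\EE\|\m W'\|^2\le nNs/s_0=nN\mu P .
\]
Moreover, $\EE\|\m A^{-1}\m V\|^2\le n\Tr\,\m R/s_0^2=nNP/\rho$. The Gaussian maximum entropy bound therefore gives
\begin{equation}\label{maxent}
h(\m A^{-1}\m Y+\m W')\le nN\log\big(\pi eP(1+\mu+1/\rho)\big).
\end{equation}
By Fano's inequality, the logarithm of the number of messages is at most
\[
h(\m A^{-1}\m Y)-n\log\frac{(\pi e)^N\det\m R}{|\det\m A|^2}+o(n).
\]
Combining this with (\ref{gain}) and (\ref{maxent}) proves (\ref{upper}). $\blacksquare$

\section{Cost of Channel Estimation Errors}

\subsection{Errors of Bounded Size}

We can now state the main result.

\head{Theorem 3:} (a) For every $N\ge1$ and $0<\eps<1$,
\[
\frac{1-\eps}{1+\eps}\le\frac{\chi^-(\UU_\eps)}N\le\frac{\chi^+(\UU_\eps)}N\le1-\frac{\eps}{1+\eps+\sqrt{1-\eps^2}} .
\]
(b) Let $\eps$ depend on $P$, and suppose that $\eps\log P\to a\in[0,\infty]$. Then every limit point of the loss per stream,
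\[
\ell(P)=\log P-C(P,\UU_\eps)/N,
\]
lies in $[a/2,\,2a]$. In particular, the loss stays bounded if and only if $\eps=O(1/\log P)$, and it vanishes if and only if $\eps=o(1/\log P)$.

\noindent\textbf{\textsl{Proof:}} The lower bound in (a) follows from Theorem 1. For the upper bound, put $c=\sqrt{1-\eps^2}$ and take
\begin{equation}\label{worst}
\m A=c\,(c+i\eps)\m I,\qquad \m R=\m I .
\end{equation}
This pair belongs to $\UU_\eps$. It has $s_0=c^2$, $\rho=c^4P$, $\tau_j=\eps/(1+c)$ and $\mu=\eps/(1+\eps+c)$. Theorem 2 gives
\begin{equation}\label{losslow}
\ell(P)\ge\mu\log\Big(1+\frac23\mu^2c^4P\Big)-\log\Big(1+\mu+\frac1{c^4P}\Big),
\end{equation}
which completes (a).

For (b), note that the loss is nondecreasing in $\eps$. Let $\eps\le1/2$, $P\ge6$ and $\eps'=\max(\eps,3/P)$. Theorem 1, applied with $\eps'$, gives
\begin{equation}\label{lossup}
\ell(P)\le2\eps'\log(\eps'P)-\log(1-\eps'^2-1/P).
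\end{equation}
If $a<\infty$, then $\eps\to0$ and $\mu/\eps\to1/2$. The right side of (\ref{losslow}) has lower limit at least $a/2$, and the right side of (\ref{lossup}) has upper limit at most $2a$. The case $a=\infty$ follows by monotonicity. The last assertion follows by passing to subsequences. $\blacksquare$

\head{Remark 3:} With a matched decoder, the channel (\ref{worst}) has capacity $N\log(1+c^2P)$. The multiplexing loss on this channel is therefore caused entirely by the use of the estimate.

\subsection{Errors Known at the Source}

If the source knows $\m A$, the loss is governed by the phases of $\m A$.

\head{Theorem 4:} Let $\UU=\{(\m A,\m R)\}$, where $\m S$ and $\m R$ are positive definite. Then
\[
\sum_{j=1}^N\frac{\tau_j}{1+\tau_j}\le N-\chi^+(\UU)\le N-\chi^-(\UU)\le\sum_{j=1}^N\frac{4\tau_j}{(1+\tau_j)^2}.
\]
In particular, the mismatch capacity has the full multiplexing gain if and only if $\m A$ is Hermitian.

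\noindent\textbf{\textsl{Proof:}} The first inequality follows from Theorem 2. For the last one, see Appendix~\ref{appD}. $\blacksquare$

\head{Remark 4:} Theorem 2 is tight in the limit of large phase errors. Let $N=1$ and $\m A=e^{i\theta}$ with $|\theta|<\pi/2$. For any constant $\kappa$, the Gilbert argument gives real codewords of equal energy and minimum distance $\kappa\sqrt n$ at rate $\frac12\log P-O(1)$. They satisfy
\[
\ip{\m Y}{\m X-\tilde{\m X}}\ge\tfrac12\cos\theta\,\|\m X-\tilde{\m X}\|^2-\|\m V\|\,\|\m X-\tilde{\m X}\|,
\]
which is positive with high probability if $\kappa$ is large. Hence $\chi^-\ge1/2$. The upper bound $1/(1+\tan(|\theta|/2))$ tends to $1/2$ as $|\theta|\to\pi/2$.

\subsection{Gaussian Errors in All Hops}

Finally, consider the Kronecker model used in \cite{Xing},
\[
\Delta\m H_k=\sigma\,\bs\Sigma_k^{1/2}\m H_{W,k}\bs\Psi_k^{1/2}.
\]
The $\m H_{W,k}$ have independent $\mathcal{CN}(0,1)$ entries, and $\bs\Sigma_k,\bs\Psi_k$ are arbitrary positive definite matrices. Let $\m G$ invert the estimated end-to-end channel. For $0<p<1$, let the outage capacity $C_{\rm out}$ be the supremum of $C(P,\UU)$ over all sets $\UU$ that contain $(\m A,\m R)$ with probability at least $1-p$.

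\head{Corollary 1:} There are positive constants $c_1,c_2,c_3,\sigma_0$, independent of $\sigma$ and $P$, such that for $\sigma\le\sigma_0$ and $P\ge1$,
\[
c_1\sigma\log P-c_3\le N\log P-C_{\rm out}\le c_2\sigma\log P+c_3 .
\]

\noindent\textbf{\textsl{Proof:}} See Appendix~\ref{appE}. $\blacksquare$

\subsection{Summary and Implementation Issues}

The robust design has three steps.
\begin{enumerate}
\item Compute $\m P_k$ and $\m G$ from the estimates, and choose $\eps$ to meet the outage target.
\item Choose $L$, and compute the powers and rates from (\ref{gu}) and (\ref{design}).
\item Generate the layers successively according to (\ref{orth}).
\end{enumerate}
As in THP, each layer depends on the preceding ones. Here, however, the codebook depends only on $N$, $\eps$ and $P$. Every codeword has the same white covariance, so the relay powers are those of a white input. The construction uses long random codes, and no efficient encoder or decoder is claimed.

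\section{Numerical Results and Discussions}

Table~\ref{tab} evaluates the rate formulas for a relative error of $10\%$. One layer saturates near $6.64$ bits per stream. Three layers already gain more than four bits at $40$ dB.

\begin{table}[!t]
\caption{Rates in Bits per Stream for $\eps=0.1$}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$P$ (dB) & 20 & 30 & 40 & 60\\\hline\hline
One layer & 5.64 & 6.51 & 6.63 & 6.64\\\hline
Three layers, (\ref{finiteL}) & 5.99 & 8.55 & 10.81 & 14.06\\\hline
Many layers, (\ref{lower}) & 6.02 & 8.74 & 11.46 & 16.90\\\hline
Capacity without errors & 6.66 & 9.97 & 13.29 & 19.93\\\hline
\end{tabular}
\end{table}

For this error, Theorem 3 shows that at least $81.8\%$ of the multiplexing gain can be kept and that no precoder keeps more than $95.3\%$. For $\eps=0.03$, the corresponding figures are $94.1\%$ and $98.6\%$.

\section{Conclusions}

The capacity of multi-hop AF MIMO relaying was studied for slow fading and a receiver that relies on channel estimates. A layered nonlinear precoder removes the rate saturation caused by estimation errors. An entropy inequality for rotational fields shows that a part of the multiplexing gain, proportional to the error, is lost by every precoder. Together, the two results fix the required estimation accuracy at the order $1/\log\mathrm{SNR}$. Closing the remaining factor of four is an open problem.

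\appendices

\section{Proof of Lemma 1}\label{appA}

\noindent\underline{\textbf{Step 1: A projection estimate.}} Let $\m O$ be a fixed $N\times m$ matrix with orthonormal rows. Let $\bs\Pi$ project onto a uniformly random subspace of $\mathbb C^m$ of codimension $k\ge1$, where $m>k+N$. We claim that, for $w>0$,
\begin{equation}\label{wilks}
\Pr\{\|\m O\bs\Pi\|^2\le Nw\}\le m^{kN}w^{N(m-k-N)} .
\end{equation}
By unitary invariance, we may fix $\bs\Pi$ and take $\m O=(\m B\m B^\HH)^{-1/2}\m B$, with $\m B$ standard complex Gaussian. Then $\m O$ is independent of $\m B\m B^\HH$, and
\[
\Lambda\triangleq\det(\m O\bs\Pi\m O^\HH)=\det(\m B\bs\Pi\m B^\HH)/\det(\m B\m B^\HH).
\]
The determinant of an $N\times N$ complex Wishart matrix with $m$ degrees of freedom is a product of independent gamma variables of shapes $m,\dots,m-N+1$ \cite{Goodman}. With $s=m-k-N$, it follows that
\[
\EE\Lambda^{-s}=\prod_{i=0}^{N-1}\frac{\Gamma(N-i)}{\Gamma(k+N-i)}\cdot\frac{\Gamma(m-i)}{\Gamma(m-k-i)}\le m^{kN}.
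\]
Since $\Lambda\le(\|\m O\bs\Pi\|^2/N)^N$, Markov's inequality proves (\ref{wilks}).

\smallskip\noindent\underline{\textbf{Step 2: Wrong codewords.}} Fix $(\m A,\m R)\in\UU_\eps$ and use the random code of Section~\ref{tree}. Condition on the transmitted labels $\m U_1,\dots,\m U_L$ and on the noise. Consider the paths that first differ from the transmitted path at depth $j$, and denote their labels by $\tilde{\m U}_j,\dots,\tilde{\m U}_L$.

Let $\bs\Pi_j$ project onto the orthogonal complement of the rows of $\m U_1,\dots,\m U_{j-1}$. Put $\m Y_j=\m Y\bs\Pi_j$ and $\m X_j=\sum_{l\ge j}\m U_l$. By (\ref{orth}),
\begin{gather}
\m Y_j=\m A\m X_j+\m V\bs\Pi_j,\nonumber\\
\ip{\m Y}{\m X-\tilde{\m X}}=\ip{\m Y_j}{\m X_j}-\sum_{l\ge j}\ip{\m Y_j}{\tilde{\m U}_l}.\label{split}
\end{gather}
Take a polar decomposition $\m Y_j=\m L\m O$, where $\m L$ is Hermitian and $\m O$ has orthonormal rows in the range of $\bs\Pi_j$. For $l\ge j$, let $\bs\Pi_{l+1}$ be obtained from $\bs\Pi_l$ by removing the row space of $\tilde{\m U}_l$. Put $v_l=w_j\|\m O\bs\Pi_l\|^2/N$, so that $v_j=w_j$.

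For each wrong node at depth $l$, the range of $\bs\Pi_{l+1}$ is a uniform subspace of codimension $N(l-j+1)$ in the range of $\bs\Pi_j$. By (\ref{wilks}),
\[
\Pr\{v_{l+1}\le e^{\eta/2}w_{l+1}\}\le n^{O(1)}e^{-nN(r_j+\dots+r_l-\eta/2)} .
\]
There are at most $2^Le^{nN(r_j+\dots+r_l-\eta)}$ such nodes. With probability tending to one, all wrong paths therefore satisfy $v_{l+1}>e^{\eta/2}w_{l+1}$ for $j\le l\le L$.

On this event, summation by parts and $b_j\ge\dots\ge b_L$ give
\begin{align*}
\sum_{l\ge j}b_l(v_l-v_{l+1})
&=b_jv_j-\sum_{l>j}(b_{l-1}-b_l)v_l-b_Lv_{L+1}\\
&\le\sum_{l\ge j}b_l(w_l-w_{l+1})-2\delta_0,
\end{align*}
where $\delta_0=\frac12b_Lw_{L+1}(e^{\eta/2}-1)>0$. Using $2\sqrt{p_lx}\le b_lx+p_l/b_l$ and the definition of $b_l$, we obtain
\[
\sum_{l\ge j}\sqrt{p_l(v_l-v_{l+1})}\le\sqrt{w_j}\,\gamma_j-\delta_0 .
\]
Moreover, $\|\m L\tilde{\m U}_l\|=\sqrt{np_l}\,\|\m Y_j\|$, and hence
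\begin{align*}
\ip{\m Y_j}{\tilde{\m U}_l}&=\ip{\m O(\bs\Pi_l-\bs\Pi_{l+1})}{\m L\tilde{\m U}_l}\\
&\le\|\m Y_j\|\sqrt{nNp_l(v_l-v_{l+1})/w_j}.
\end{align*}
Since $w_j\le1$, we conclude that
\begin{equation}\label{wrong}
\sum_{l\ge j}\ip{\m Y_j}{\tilde{\m U}_l}\le\|\m Y_j\|\sqrt{nN}\,(\gamma_j-\delta_0).
\end{equation}

\smallskip\noindent\underline{\textbf{Step 3: The transmitted codeword.}} Choose $\xi>0$ so that $\xi\le\gamma_j^2/2$ and $\sqrt{\gamma_j^2-\xi}\ge\gamma_j-\delta_0/2$ for all $j$. As $\m X_j\m X_j^\HH=nq_j\m I$, we have $\|(\m A-\m I)\m X_j\|^2\le nN\eps^2q_j$. The noise is independent of $\m X_j$. With probability tending to one, therefore,
\[
\|\m Y_j-\m X_j\|^2\le nN(\eps^2q_j+1+\xi).
\]
By (\ref{cond}),
\begin{align*}
2\ip{\m Y_j}{\m X_j}&=\|\m Y_j\|^2+\|\m X_j\|^2-\|\m Y_j-\m X_j\|^2\\
&\ge\|\m Y_j\|^2+nN(\gamma_j^2-\xi).
\end{align*}
The arithmetic-geometric mean inequality now gives
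\[
\ip{\m Y_j}{\m X_j}\ge\|\m Y_j\|\sqrt{nN}\,(\gamma_j-\delta_0/2),
\]
and the Cauchy-Schwarz inequality gives $\|\m Y_j\|\ge\sqrt{nN}\,\gamma_j^2/(4\sqrt{q_j})$. Together with (\ref{split}) and (\ref{wrong}), this proves (\ref{margin}) with a margin $2\delta n$, where $\delta>0$ does not depend on $(\m A,\m R)$.

\smallskip\noindent\underline{\textbf{Step 4: Uniformity.}} Write $\m V=\m R^{1/2}\m W$ with $\m W$ standard Gaussian. Take finitely many pairs in $\UU_\eps$ such that every $(\m A,\m R^{1/2})$ is within distance $\zeta$ of one of them in each component. By averaging, a single deterministic code sequence has margin $2\delta n$ on all of these pairs, with probability tending to one.

On the event $\|\m W\|\le2\sqrt{nN}$, passing to the nearby pair changes $\m Y$ by at most $\zeta\sqrt{nN}(\sqrt{q_1}+2)$. It therefore changes the left side of (\ref{margin}) by at most $2\zeta nN\sqrt{q_1}(\sqrt{q_1}+2)$. This is less than $\delta n$ for small $\zeta$. The rate is at least $N\sum_l(r_l-\eta)$, and $\eta$ can be taken arbitrarily small.

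\section{Proof of Lemma 2}\label{appB}

Let $f_t$ be the density of $\m z+\sqrt t\,\m w$. It is positive, it decays rapidly together with its derivatives, and it satisfies $\partial_tf_t=\frac12\Delta f_t$. Since $F$ grows at most linearly, all integrations by parts below are valid. Put
\[
m(t)=\int\|F\|^2f_t,\qquad J(t)=\int\|\nabla f_t\|^2/f_t .
\]
By de Bruijn's identity \cite{Stam}, the entropy $h(t)$ of $f_t$ satisfies $h'(t)=J(t)/2$.

Let $\bs\Xi=\bs\Omega(\bs\Omega^{\rm T}\bs\Omega)^{-1/2}$, extended by zero on the kernel of $\bs\Omega$. This matrix is skew-symmetric, its operator norm is one, and $\Tr(\bs\Xi^{\rm T}\bs\Omega)=\beta$. The field $\bs\Xi\nabla f_t$ is divergence-free, so it is orthogonal to $\nabla\phi$. Thus
\[
\int\ip{F}{\bs\Xi\nabla f_t}=\int\ip{\bs\Omega\m z}{\bs\Xi\nabla f_t}=-\beta ,
\]
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{uncert}
\sqrt{m(t)J(t)}\ge\beta .
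\end{equation}
In particular, $m(t)>0$. Next, the Lipschitz condition implies that the gradient of $\|F\|^2$ has norm at most $2\|F\|$ almost everywhere. Hence
\[
m'(t)=-\frac12\int\ip{\nabla\|F\|^2}{\nabla f_t}\le\sqrt{m(t)J(t)} .
\]
Define $y(t)=\sqrt{m(0)}+\frac12\int_0^t\sqrt{J(s)}\,ds$. The last inequality shows that $\sqrt m\le y$. By (\ref{uncert}), $y\sqrt J\ge\beta$, and so
\[
(y^2)'=y\sqrt J\ge\beta,\qquad h'=\sqrt J\,y'\ge\beta\,y'/y .
\]
Integrating both inequalities, we obtain
\[
h(t)-h(0)\ge\frac\beta2\log\frac{y(t)^2}{m(0)}\ge\frac\beta2\log\Big(1+\frac{\beta t}{m(0)}\Big).
\]

\section{Proof of Property 1}\label{appC}

Let $\varphi(\m Y')$ be the maximum of the metric (\ref{metric}) over the codebook. By (\ref{diag}), $\varphi$ is a maximum of affine functions of $\m Y'$ with slopes $\m X'$. It is therefore convex, and $\hat{\m X}'$ is a subgradient of $\varphi$ at $\m Y'$. With $\psi$ as in (\ref{envelope}), define
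\[
F(\m Z)=\m M^{1/2}(\nabla\psi)(\m M^{1/2}\m Z)+i\m M\bs\Gamma\m Z .
\]
The first term is the gradient of $\psi(\m M^{1/2}\m Z)$. The second term is a skew-symmetric real-linear map, in which each singular value $\tau_j/(1+\tau_j)$ occurs $2n$ times. Thus $\beta=2nN\mu(\m A)$.

Put $\m B=\m M|\bs\Gamma|$, so that $\m M+\m B=\m I$. For any $\m E$ and any $\bs\Delta=\m Z-\tilde{\m Z}$,
\begin{align*}
\ip{\m E}{F(\m Z)-F(\tilde{\m Z})}\le{}&\|\m M^{1/2}\m E\|\,\|\m M^{1/2}\bs\Delta\|\\
&+\|\m B^{1/2}\m E\|\,\|\m B^{1/2}\bs\Delta\|\le\|\m E\|\,\|\bs\Delta\| .
\end{align*}
Hence $F$ is $1$-Lipschitz.

Now let $\m Z_0=\m M^{-1/2}(\m Y'+\hat{\m X}')$. From (\ref{reflect}) and the identity $\m I+i\bs\Gamma=(\m I-i\bs\Gamma)\m D$, we get
\[
F(\m Z_0)=\m M^{1/2}(\m I-i\bs\Gamma)(\m D\hat{\m X}'-\m Y').
\]
Since $1+\tau_j^2\le1+\tau_j$, the norm of this matrix is at most $\|\m Y'-\m D\hat{\m X}'\|$. Finally,
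\[
\m C\m Y'-\m Z_0=\m M^{-1/2}\m D^{-1}(\m Y'-\m D\hat{\m X}')
\]
has norm at most $\sqrt2\,\|\m Y'-\m D\hat{\m X}'\|$. The Lipschitz property completes the proof.

\section{Achievability in Theorem 4}\label{appD}

Multiply row $j$ of $\m Y'$ in (\ref{diag}) by $\cos\theta_j$. The result is a scalar channel whose gain $\cos\theta_j\,e^{i\theta_j}$ is at distance $|\sin\theta_j|$ from one. Choose $\eps_j\in(|\sin\theta_j|,1)$. Apply Lemma 1 to this row with $N=1$, power $s_0P$ and the design (\ref{design}), after rescaling by the noise level. This gives a code with margin (\ref{margin}) and rate
\[
\frac{1-\eps_j}{1+\eps_j}\log P-O(1).
\]
Take the product of the $N$ codes, and transmit $\m X=\m T^{-1}\m X'$. Then $\|\m X\|^2\le nNP$. By (\ref{diag}), the correlation is a sum over rows, so the product code also satisfies (\ref{margin}) for some $\delta>0$.

Discard the worse half of the codewords, so that the failure probability tends to zero for every remaining codeword. Then keep the largest class of codewords with a common value of $\lfloor\|\m X\|^2\rfloor$. There are $O(n)$ classes, so no rate is lost. The energies now differ by less than one, and (\ref{margin}) implies correct decoding for large $n$. The result follows by letting $\eps_j\downarrow|\sin\theta_j|$, because
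\[
\frac{1-|\sin\theta_j|}{1+|\sin\theta_j|}=1-\frac{4\tau_j}{(1+\tau_j)^2}.
\]

\section{Proof of Corollary 1}\label{appE}

Choose $B$ so that the event $\mathcal E_1=\{\max_k\|\m H_{W,k}\|\le B\}$ has probability at least $1-\min\{p,(1-p)/3\}$. Uniformly on $\mathcal E_1$,
\[
\m A=\m I+\sigma\m E+O(\sigma^2),\qquad \m R=\m R_0+O(\sigma),
\]
where $\m R_0$ is positive definite and
\[
\m E=\sum_k\m L_k\bs\Sigma_k^{1/2}\m H_{W,k}\bs\Psi_k^{1/2}\m L_k' .
\]
Here $\m L_k$ and $\m L_k'$ are the products of the nominal matrices after and before hop $k$. Since $\m L_k\bar{\m H}_k\m L_k'=\m I$, both have rank $N$. Hence $\m E$ is a nondegenerate Gaussian matrix.

On $\mathcal E_1$, the relative error is $O(\sigma)$ and $\Tr\,\m R$ is bounded. By (\ref{lossup}), $\ell(P)\le2\eps\log P+O(1)$ uniformly in $\eps\le1/2$ and $P\ge1$. After rescaling the noise, this proves the upper bound on the loss.

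For the lower bound, choose $a>0$ so that $\mathcal E_2=\{\|\m E-\m E^\HH\|\ge a\}$ has probability at least $1-(1-p)/3$. Every admissible set $\UU$ contains a realization from $\mathcal E_1\cap\mathcal E_2$. For small $\sigma$, this realization has $\m S=\m I+O(\sigma)$ and $\|\m S'\|\ge a\sigma/4$. Thus $\mu\ge c\sigma$ for a constant $c>0$, and $\rho/P$ is bounded above and away from zero. Since $\mu\log\mu$ is bounded, Theorem 2 gives $C(P,\UU)\le N(1-c\sigma)\log P+O(1)$.

\end{document}
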